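\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}

\title[Fleming-Viot Processes with Diffusive Mutations]{On the Connectedness of the Set of Types for Fleming-Viot Processes with Diffusive Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J68; Secondary 60J90, 60K35}
\keywords{Fleming-Viot Processes, Superprocesses, Total Disconnectedness, Beta-Coalescents, Clique Minors}

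\begin{document}

\begin{abstract}
The support of super-Brownian motion at a fixed time is totally disconnected in dimensions $d\ge4$. An old question of Dawson asks what happens for $d=2,3$. We study this question for Fleming-Viot processes whose mutation operator $\nabla\cdot(a(t,x)\nabla)$ is uniformly elliptic. For $d\ge2$ and Beta resampling of index $\alpha\in\,]1,2]$, the classical case $\alpha=2$ included, we prove that the support is totally disconnected for every $a$ if and only if $d\ge4/(\alpha-1)$. In particular, binary branching in dimensions two and three can produce a support of zero two-dimensional Hausdorff measure that contains arcs. In dimension three we also find a mutation rate, depending on time only, for which the support is totally disconnected. Thus both answers to Dawson's question occur in $\R^3$ among motions with two-sided Gaussian bounds. The case of constant coefficients remains open. The construction of arcs combines regular subtrees of the coalescent with clique minors of the lattice.
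\end{abstract}
\maketitle

\section{Main Results}

A Fleming-Viot process $(\bY_t)_{t\ge0}$ records the distribution of genetic types in a large population subject to resampling and mutation. A basic problem is to describe the set of types present at a given time. If each mutation produces an unrelated type, one counts the types. Schmuland \cite{Sch} and Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ} decided, for classical and for Beta resampling respectively, whether their number can ever be finite. If the types are points of $\R^d$ and mutate by diffusion, they form a random compact set, and one asks whether this set is dust or has connected pieces. This is the question treated here.

We use the resampling mechanisms of \cite{Sch,BDMZ}. Let $\Lambda$ be the $Beta(2-\alpha,\alpha)$ distribution if $\alpha\in\,]1,2[$, and let $\Lambda=\delta_0$ if $\alpha=2$. Let $\gamma:[0,1]\to\,]0,\infty[$ be continuous. When $n$ ancestral lines are followed backwards, any $k\ge2$ of them merge at time $t$ at rate
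\[
\gamma(t)\int_{[0,1]}y^{k-2}(1-y)^{n-k}\,\Lambda(dy).
\]
The reader may take $\gamma\equiv1$, as general $\gamma$ is needed only for Corollary \ref{cor}. The initial state $\bY_0$ is any probability measure on $\R^d$. The mutation operator at time $t$ is
\[
A_tf=\nabla\cdot\big(a(t,\cdot)\nabla f\big).
\]
We call $a$ \emph{admissible} if it is a measurable symmetric matrix with $\lambda^{-1}I\le a\le\lambda I$ for some $\lambda<\infty$. By Aronson \cite{Ar}, the mutation process then has transition densities satisfying
\begin{equation}\label{aronson}
C^{-1}(t-s)^{-d/2}e^{-C|x-y|^2/(t-s)}\le p_{s,t}(x,y)\le C(t-s)^{-d/2}e^{-|x-y|^2/(C(t-s))}.
\end{equation}
Throughout we write
\[
S:=\operatorname{supp}\bY_1,\qquad D:=\frac2{\alpha-1}.
\]
For compactness and dimension of the support under Brownian mutations see Liu and Zhou \cite{LZ}.

If $\alpha=2$ and $a$ is constant, $\bY$ is a normalized super-Brownian motion conditioned on its total mass \cite{P92}. Recall that a set is \emph{totally disconnected} if its connected components are points. The classical results are as follows.

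\begin{theorem}[Perkins {\cite[Section III.6]{P02}}, Tribe \cite{Tr}]\label{old}
Let $\mathbf X$ be a super-Brownian motion in $\R^d$. If $d\ge4$, then $\operatorname{supp}\mathbf X_1$ is a.s.\ totally disconnected. If $d=3$, then a.s.\ the component of $\mathbf X_1$-almost every point is trivial.
\end{theorem}

Dawson asked more than thirty years ago whether the support is totally disconnected for $d=2,3$. The work closest to ours is that of Perkins and S\'enizergues \cite{PS}, who give the history of the problem. They study a cascade on $B$-adic cubes with the same dimension and the same order of hitting probabilities as $\mathbf X_1$. They prove that a cascade of dimension $D$ is totally disconnected if $d\ge2D-1$, and that certain cascades percolate when $D$ is close to $d$. From this analogy they expect that super-Brownian motion is totally disconnected for $d=3$ and is not for $d=2$.

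Our first result gives the exact threshold for total disconnectedness in the class of admissible mutations. It is $2D$, not $2D-1$.

\begin{theorem}\label{main}
Let $\alpha\in\,]1,2]$ and $d\ge2$.
\begin{itemize}
\item[(i)] For every admissible $a$, a.s.\ $S$ has zero $D$-dimensional Hausdorff measure.
\item[(ii)] If $d\ge4/(\alpha-1)$, then for every admissible $a$, a.s.\ $S$ is totally disconnected.
\item[(iii)] If $d<4/(\alpha-1)$, there is a scalar function $a(t,x)$, taking finitely many positive values, for which $S$ a.s.\ contains an arc.
\end{itemize}
\end{theorem}

The main assertion is (iii). Parts (i) and (ii) are proved along the lines of Dawson, Iscoe and Perkins \cite{DIP}, and they show that (iii) is sharp. For $\alpha=2$ we obtain arcs in exactly the two dimensions that Theorem \ref{old} leaves open. In dimension three the opposite behaviour occurs as well.

\begin{theorem}\label{dust}
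Let $\alpha=2$ and $d=3$. There is a scalar function $a(t)$ of time alone, taking two positive values, for which $S$ is a.s.\ totally disconnected.
\end{theorem}

For $\gamma\equiv1$, a bi-Lipschitz time change turns this model into one with standard Brownian mutations and a population size alternating between two values. In both theorems the coefficient does not depend on $\gamma$ or $\bY_0$, and so the results pass to superprocesses.

\begin{cor}\label{cor}
Consider Dawson-Watanabe superprocesses $\mathbf X$ with critical binary branching at a constant rate and motion generated by $A_t$, with $a$ admissible. The following hold a.s.\ on $\{\mathbf X_1\neq0\}$. If $d\ge4$, then $\operatorname{supp}\mathbf X_1$ is totally disconnected for every $a$. If $d\in\{2,3\}$, it contains an arc for some $a$. If $d=3$, it is totally disconnected for some other $a$.
\end{cor}

Hence no argument that uses the motion only through \eqref{aronson} can settle Dawson's question for $d=3$, in either direction, or prove total disconnectedness for $d=2$. We do not settle the question for constant $a$. Our coefficients have a large ellipticity ratio and oscillate as $t\uparrow1$. We also do not construct a totally disconnected example in the plane.

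The threshold in Theorem \ref{main} has a combinatorial explanation. When the spatial resolution is refined by a factor $M$, an ancestor is replaced by a family of about $M^D$ descendants, and a box by $M^d$ smaller boxes. A connection survives the refinement if each family occupies a connected set of boxes and neighbouring families meet. Since the mutations preserve Lebesgue measure, the sets available to the families must cover the boxes evenly. We thus need many connected sets that meet pairwise and have bounded overlap, which is essentially a clique minor of the grid. Such sets can be chosen of size about $M^{d/2}$, and a family fills a set of that size when $D>d/2$.

\section{Auxiliary Constructions}

We describe $S$ in terms of the genealogy, state two properties of the genealogical tree, and state the transport result behind Theorem \ref{main}(iii). The three propositions are proved in Sections \ref{s3} and \ref{s4}.

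\subsection{The Genealogical Description of the Support}

Let $(\Pi_t)_{0\le t\le1}$ be the coalescent on $\N$ that describes the ancestry of a sample from $\bY_1$. A block $v$ of $\Pi_t$ is called a \emph{vertex of depth $t$}. It represents an ancestor living at time $1-t$. We write $|v|$ for its asymptotic frequency and $N(t)$ for the number of blocks of $\Pi_t$.

The lookdown construction of Donnelly and Kurtz \cite{DK} describes $\bY_1$ as follows. Give the vertices of depth $1$ independent types with law $\bY_0$. Given $\Pi$, run the mutation process forward in time along the branches, independently after each split. Let $x_v$ be the type of the vertex $v$ and $\xi_i$ the type of $i\in\N$ at time $1$. Then $\bY_1$ is the de Finetti measure of $(\xi_i)$, so that $S$ is the closure of $\{\xi_i:i\in\N\}$. We set
\[
S_v:=\overline{\{\xi_i:i\in v\}},\qquad \Delta_v:=\sup_{i\in v}|\xi_i-x_v|.
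\]

We use two laws of large numbers. Almost surely, as $t\downarrow0$,
\begin{equation}\label{lln}
t^{D/2}N(t)\to c_\alpha\gamma(1)^{-D/2},\qquad \frac1{N(t)}\sum_{v\in\Pi_t}\delta_{N(t)|v|}\to\mu\quad\text{weakly}.
\end{equation}
Here $c_\alpha>0$ is a constant and $\mu$ has Laplace transform $1-(1+q^{1-\alpha})^{-1/(\alpha-1)}$. In particular $\mu$ has mean one and unbounded support. For $\gamma\equiv1$ see Aldous \cite[Section 4.2]{Al} if $\alpha=2$, and Berestycki, Berestycki and Schweinsberg \cite[Theorems 1.1 and 1.4]{BBS} if $\alpha<2$. General $\gamma$ amounts to a deterministic time change.

We shall observe the tree along a geometric sequence of depths $t_k\downarrow0$. We then write $V_k$ for the set of vertices of depth $t_k$, called \emph{level $k$}, and put $N_k:=N(t_k)$. Each $u\in V_{k+1}$ has a parent $u^-\in V_k$. Let $\cG_k:=\sigma(\Pi_t:t\le t_k)$. The vertices of $V_{k+1}$ are grouped into sibling classes by an exchangeable partition $\pi_k$ of $\N$. This partition is independent of $\cG_{k+1}$ and has the law of the $\Lambda$-coalescent at time $\int_{1-t_k}^{1-t_{k+1}}\gamma$; see \cite{Pi}. Let $\cD$ be generated by the unordered lists of class sizes at all levels. Then
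\begin{equation}\label{unif}
\begin{gathered}
\text{given $\cD$ and $\cG_{k+1}$, the partition of $V_{k+1}$ into sibling classes}\\
\text{is uniform among those with the prescribed class sizes.}
\end{gathered}
\end{equation}
Indeed, by exchangeability this holds given $\cG_{k+1}$ and the sizes of these classes. The sizes at later levels are $\cG_{k+1}$-measurable, and the law given $\cG_k$ of the sizes at earlier levels depends only on $N_k$.

For $t_k=2^{-k}$ let $Z_j(v)$ be the number of descendants of $v$ that lie $j$ levels below it, and put
\[
R_v:=\sup_{j\ge0}2^{-j/4}\sqrt{\log(eZ_j(v))}\ \ge1 .
\]

\begin{lemma}\label{disp}
Let $a$ be admissible and $p\ge1$.
\begin{itemize}
\item[(a)] Along any geometric sequence of depths, $\max_{v\in V_k}\Delta_v\to0$ a.s.
\item[(b)] If $t_k=2^{-k}$ and $v\in V_k$, then $\E(\Delta_v^p\mid\Pi,x_v)\le C_p\,t_k^{p/2}R_v^p$.
\item[(c)] If $t_k=2^{-k}$, then $\sup_kN_k^{-1}\sum_{v\in V_k}R_v^p$ is bounded by an a.s.\ finite $\cD$-measurable variable.
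\end{itemize}
\end{lemma}

\begin{proof}
By continuity of the ancestral paths, for $v\in V_k$,
\begin{equation}\label{chain}
\Delta_v\le\sum_{j\ge1}\max\big\{|x_u-x_{u^-}|:u\in V_{k+j},\ u\subset v\big\}.
\end{equation}
By \eqref{aronson}, \eqref{lln} and the Borel-Cantelli lemma applied given $\Pi$, all increments from level $k$ to level $k+1$ are at most $t_k^{1/3}$ for large $k$. This gives (a). In (b), the Gaussian tails bound the conditional $L^p$ norm of the $j$-th maximum by $C_p(t_{k+j}\log(eZ_j(v)))^{1/2}\le C_p2^{-j/4}t_k^{1/2}R_v$.

For (c), the average of $Z_j$ over $V_k$ is $\bar Z_j=N_{k+j}/N_k\le C2^{jD/2}$, with $C$ finite and $\cD$-measurable. We have $\log(eZ_j)\le\log(e\bar Z_j)+\log(1+Z_j/\bar Z_j)$ and $(\log(1+x))^{p/2}\le C_p(1+x)$. So the $L^p$ norm of $\sqrt{\log(eZ_j)}$ for the uniform law on $V_k$ is at most $C'\sqrt{1+j}$. Bound the supremum defining $R_v$ by the sum and apply Minkowski's inequality.
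\end{proof}

\subsection{Regular Subtrees and Small Cutsets}

The first property of the genealogy will be used to build arcs.

\begin{prop}\label{subtree}
There is $c>0$, depending only on $\alpha$, with the following property. Let $t_k=\theta^{-k}$, where $\theta$ exceeds a constant depending only on $\alpha$, and let $b=\lfloor c\,\theta^{D/2}\rfloor$. Then a.s.\ some vertex is the root of an infinite subtree in which every vertex has $b$ children.
\end{prop}

The second property is needed in the critical dimensions. A \emph{cutset below level $m$} is a finite set $\cU$ of vertices $u$, of levels $k(u)\ge m$, whose union is $\N$.

\begin{prop}\label{cutset}
Let $t_k=2^{-k}$. Almost surely, for every $m$,
\[
\inf\Big\{\sum_{u\in\cU}t_{k(u)}^{D/2}R_u^D:\ \cU\text{ is a cutset below level }m\Big\}=0 .
\]
\end{prop}

\subsection{From Clique Minors to Mutation Rates}

Let $d\ge2$ and $\omega:=3^{d+1}$. Fix disjoint closed cubes $Q_0,\dots,Q_\omega$ of equal size in $]0,1[^d$. Let $J_0\subset J_1\subset Q_0$ be the closed cubes concentric with $Q_0$ that have one third and two thirds of its side length. Subsets of $\Z^d$ carry the nearest-neighbour graph structure, and $\lfloor\cdot\rfloor$ acts on each coordinate.

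\begin{prop}\label{transport}
There is $c_0=c_0(d)>0$ such that, for every large perfect square $M$, there are sets $W(x)\subset\Z^d$, $x\in\Z^d$, and a scalar function $\bar a$ on $[0,\frac12]\times\R^d$ taking finitely many positive values, with the following properties.
\begin{itemize}
\item[(a)] $W(x)$ is connected and has at most $\omega M^{d/2}$ points.
\item[(b)] $\{\lfloor y/M\rfloor:y\in W(x)\}=\lfloor x/M\rfloor+\{-1,0,1\}^d$.
\item[(c)] If $\|\lfloor x/M\rfloor-\lfloor x'/M\rfloor\|_\infty\le1$, then $W(x)\cap W(x')\ne\emptyset$.
\item[(d)] If $X$ is the diffusion with coefficient $\bar a$, $z\in x+J_1$ and $y\in W(x)$, then
\[
\P_z\big(\lfloor X_{1/2}\rfloor=y,\ MX_{1/2}\in\Z^d+J_0\big)\ge c_0M^{-d/2}.
\]
\end{itemize}
\end{prop}

\section{Proof of Propositions \ref{subtree} and \ref{cutset}}\label{s3}

\subsection{Proof of Proposition \ref{subtree}}

\textbf{Step 1:} We show that many vertices have many children. Choose $x_0,p>0$ with $\mu(]x_0,\infty[)>4p$, and a continuity point $x_1$ of $\mu$ with $\int_{x_1}^\infty x\,\mu(dx)<px_0$. Call $u\in V_{k+1}$ big if $|u|>x_1/N_{k+1}$. The empirical measures in \eqref{lln} have mean one, as does $\mu$. Hence, a.s.\ for large $k$, the big vertices have total frequency less than $px_0$. So at most $2pN_k$ vertices of $V_k$ receive a frequency of $x_0/(2N_k)$ or more from big children.

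On the other hand, for large $k$ at least $4pN_k$ vertices of $V_k$ have frequency larger than $x_0/N_k$. Thus at least $2pN_k$ vertices receive more than $x_0/(2N_k)$ from children that are not big. Each of these has at least
\[
\frac{x_0N_{k+1}}{2x_1N_k}\ge h:=\frac{x_0}{3x_1}\theta^{D/2}
\]
children. Let $k_*$ be the least level from which on $V_k$ always contains $2pN_k$ vertices with $h$ or more children. It is finite and $\cD$-measurable. Put $b=\lfloor ph/2\rfloor$, and let $\theta$ be so large that $ph\ge16$.

\smallskip
\textbf{Step 2:} We work given $\cD$. Let $k\ge k_*$, and let $G\subset V_{k+1}$ be $\cG_{k+1}$-measurable with $\#G\ge pN_{k+1}$. By \eqref{unif}, the numbers of elements of $G$ in the sibling classes are multivariate hypergeometric given $\cG_{k+1}$. For a class of size at least $h$, this number has mean at least $ph$ and variance at most its mean. By Chebyshev's inequality it is at least $b$ with probability at least $3/4$. These events are negatively correlated for different classes \cite{JP}. A second application of Chebyshev's inequality shows that, with probability at least $1-2/(pN_k)$, at least $pN_k$ vertices of $V_k$ have $b$ or more children in $G$.

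Let $G_k^n$ be the set of vertices of $V_k$ that are roots of a $b$-ary subtree reaching level $n$, with $G_n^n=V_n$. Applying the above successively to $G^n_n,G^n_{n-1},\dots$ gives
\[
\P(G_k^n\ne\emptyset\mid\cD)\ge1-\sum_{i\ge k}\frac2{pN_i},\qquad n\ge k\ge k_*.
\]
The finite sets $G_k^n$ decrease in $n$. Since all degrees are finite, a vertex in their intersection is the root of an infinite $b$-ary subtree. Let $n\to\infty$ and then $k\to\infty$.\qed

\subsection{Proof of Proposition \ref{cutset}}

Fix $h\ge2$ and call a vertex \emph{heavy} if it has at least $h$ children. Let $g_k$ be the proportion of vertices of $V_{k+1}$ with a heavy parent. It is $\cD$-measurable.

\smallskip
\textbf{Step 1:} We show that $\sum_kg_k=\infty$ a.s. Given the frequencies of $\pi_k$, the vertices of $V_{k+1}$ are assigned independently to its blocks. Let $N_k'$ be the number of these blocks. Since $t_k-t_{k+1}=t_{k+1}$, \eqref{lln} gives $N'_k/N_{k+1}\to1$ in probability.

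Fix $\eps>0$. Choose $x$ so large that, for all large $N$, a binomial variable with parameters $N-1$ and $x/(2N)$ is at least $h$ with probability at least $1-\eps$. Let $\sigma_k$ be the total frequency of those blocks of $\pi_k$ whose frequency exceeds $x/N_k'$. By \eqref{lln}, with probability tending to one,
\[
N_k'\le2N_{k+1}\qquad\text{and}\qquad\sigma_k\ge\sigma:=\tfrac12\int_{]x,\infty[}y\,\mu(dy)>0 .
\]
On this event, the proportion of vertices that fall into these blocks is at least $3\sigma_k/4$ with conditional probability tending to one. The proportion that fall into them and have fewer than $h$ siblings has conditional mean at most $\eps\sigma_k$. It therefore exceeds $\sigma_k/2$ with probability at most $2\eps$. Hence $\liminf_k\P(g_k\ge\sigma/4)\ge1-2\eps$, so that $\P(\sum g_k=\infty)\ge1-2\eps$. Now let $\eps\to0$.

\smallskip
\textbf{Step 2:} We work given $\cD$. The constants $C$ are $\cD$-measurable and do not depend on $h$ or on the levels. If $v\in V_k$ has $z$ children, then
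\[
R_v\le\sqrt{\log z}+\max_{u^-=v}R_u,\qquad\text{so}\qquad R_v^D\le C\sqrt z+C\Big(\sum_{u^-=v}R_u^{2D}\Big)^{1/2}.
\]
By \eqref{unif}, Jensen's inequality and Lemma \ref{disp}(c), a class of size $z$ thus contributes at most $C\sqrt z$ in expectation. For $z\ge h$ this is at most $Ch^{-1/2}z$. Therefore
\begin{equation}\label{heavy}
\E\Big(\sum_{v\in V_k\text{ heavy}}t_k^{D/2}R_v^D\ \Big|\ \cD\Big)\le Ch^{-1/2}g_kN_{k+1}t_k^{D/2}\le Ch^{-1/2}g_k .
\end{equation}

Call a vertex of level $k\ge m$ \emph{free} if none of its ancestors at levels $m,\dots,k-1$ is heavy. By repeated use of \eqref{unif}, given $\cD$ and $\cG_k$ each vertex of $V_k$ is free with probability $\rho_k=\prod_{m\le i<k}(1-g_i)$. The free heavy vertices at levels $m,\dots,n-1$, together with the free vertices at level $n$, form a cutset $\cU$. By \eqref{heavy} and Lemma \ref{disp}(c),
\[
\E\Big(\sum_{u\in\cU}t_{k(u)}^{D/2}R_u^D\ \Big|\ \cD\Big)\le Ch^{-1/2}\sum_{k=m}^{n-1}g_k\rho_k+C\rho_n\le Ch^{-1/2}+C\rho_n .
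\]
By Step 1, $\rho_n\to0$. Letting $n\to\infty$ and then $h\to\infty$ completes the proof.\qed

\section{Proof of Proposition \ref{transport}}\label{s4}

\subsection{The Sets $W(x)$}

The pattern is of the type used to find clique minors in grids; see Wood \cite{Wo}. Write $M=L^2$. The \emph{cell} $z\in\Z^d$ is the set $\{x\in\Z^d:\lfloor x/M\rfloor=z\}$. Congruences are modulo $M$ unless stated otherwise.

If $d=2m$, write $x=(x',x'')$ with $x',x''\in\Z^m$. For $i\in(\Z/M\Z)^m$ put
\[
F_i=\{x'\equiv i\},\qquad H_i=\{x''\equiv i\},\qquad P_i=\emptyset .
\]
If $d=2m+1$, write $x=(x',x'',x_d)$. For $i=(i',i_d)\in(\Z/M\Z)^m\times\{0,\dots,L-1\}$ put
\begin{align*}
F_i&=\{x'\equiv i',\ x_d\equiv i_d\bmod L\},\\
H_i&=\{x''\equiv i',\ \lfloor x_d/L\rfloor\equiv i_d\bmod L\},\\
P_i&=\{x'\equiv i',\ x''\equiv(i_d,0,\dots,0)\}.
\end{align*}
In both cases $(F_i)$ and $(H_i)$ are partitions of $\Z^d$, and the $P_i$ are disjoint. Each of these sets has at most $M^{d/2}$ points in a cell. For all $i$ and $k$, the sets $H_i$ and $F_k$ meet in every cell.

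The trace of $F_i\cup H_i\cup P_i$ on a cell is connected. Indeed, the trace of $H_i$ is a box, and it meets $F_i$. The trace of $F_i$ is a box if $d$ is even. If $d$ is odd it consists of $L$ boxes, each of which meets the segment formed by $P_i$. Moreover the traces on two cells with a common face are adjacent, since in each coordinate direction one of the three sets is nonempty and translation invariant.

A \emph{label} is a pair $\ell=(z,i)$. Let $A_\ell$ be the trace of $F_i$ on the cell $z$. Let $W_\ell$ be the trace of $F_i\cup H_i\cup P_i$ on the union of the cells $z+\{-1,0,1\}^d$. The sets $A_\ell$ partition $\Z^d$, and we put $W(x):=W_\ell$ for $x\in A_\ell$. Properties (a), (b) and (c) follow from the preceding remarks.

Each $y\in\Z^d$ belongs to at most $\omega$ of the sets $W_\ell$. So we can assign to the labels with $y\in W_\ell$ distinct numbers $n(y,\ell)\in\{1,\dots,\omega\}$, in an $M\Z^d$-periodic way. The compact sets
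\[
U_\ell:=\bigcup_{x\in A_\ell}(x+Q_0)\ \cup\bigcup_{y\in W_\ell}(y+Q_{n(y,\ell)})
\]
are then disjoint. Each lies in a cube of side $3M$ and has Lebesgue measure
\begin{equation}\label{vol}
|U_\ell|\le(\omega+1)M^{d/2}|Q_0| .
\end{equation}
Let $E$ be the operator on $L^2(\R^d)$ that replaces a function on each $U_\ell$ by its mean over $U_\ell$ and leaves it unchanged elsewhere.

\subsection{Averaging by Diffusion}

Let $\mathcal T$ be the set of finite products of operators $\exp(\nabla\cdot a\nabla)$, where $a=a(x)$ is scalar, $4M\Z^d$-periodic and takes finitely many positive values. Its elements are contractions of $L^2(\R^d)$. Hence its strong closure $\overline{\mathcal T}$ is stable under products.

\begin{lemma}\label{avg}
$E\in\overline{\mathcal T}$.
\end{lemma}

\begin{proof}
Consider a bounded set $G$ of positive measure whose translates by $4M\Z^d$ have disjoint closures. Let $E_G$ average over each translate and act as the identity elsewhere. It is the orthogonal projection onto the space $\mathcal K_G$ of functions that are constant on each translate. The operator $E$ is a finite product of operators $E_{U_\ell}$, so it is enough to treat one of these.

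First let $G$ be open and connected, with smooth boundary. Let $a=\lambda$ on its translates and $a=1/\lambda$ elsewhere, and put $T_\lambda=\exp(\nabla\cdot a\nabla)$. The spectral theorem gives
\[
\int a|\nabla T_\lambda f|^2\le\|f\|_2^2\quad(f\in L^2),\qquad\|T_\lambda f-f\|_2^2\le\int a|\nabla f|^2\quad(f\in H^1).
\]
The first bound and Poincar\'e's inequality on $G$ give $\|(I-E_G)T_\lambda\|\le C\lambda^{-1/2}$. Taking adjoints, $\|T_\lambda(I-E_G)\|\to0$. The second bound gives $\|T_\lambda f-f\|^2_2\le\lambda^{-1}\|\nabla f\|_2^2$ for $f\in\mathcal K_G\cap H^1$. These functions are dense in $\mathcal K_G$, because $\partial G$ is a null set and the translates have disjoint closures. Hence $T_\lambda\to E_G$ strongly as $\lambda\to\infty$.

Now join the cubes of $U_\ell$ by finitely many line segments. We obtain a connected compact set which, as $d\ge2$, has the same measure as $U_\ell$. Let $G$ run through smooth connected open neighbourhoods shrinking to this set. Then $|G\setminus U_\ell|\to0$, so $E_Gf\to E_{U_\ell}f$ for bounded $f$ of compact support. Thus $E_G\to E_{U_\ell}$ strongly.
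\end{proof}

We can now prove (d). Let $g_z$ be the Gaussian density centred at $z$, with a variance so small that it gives mass at least $1/2$ to $x+Q_0$ whenever $z\in x+J_1$. If also $x\in A_\ell$, then $Eg_z\ge1/(2|U_\ell|)$ on $U_\ell$. For large $M$, the set $M^{-1}(\Z^d+J_0)$ fills a proportion at least $|J_0|/2$ of each cube $y+Q_n$. For $y\in W_\ell$ put $O_y:=(y+[0,1[^d)\cap M^{-1}(\Z^d+J_0)$. By \eqref{vol},
\[
\int_{O_y}Eg_z\ge\frac{|J_0|}{4(\omega+1)}M^{-d/2}=:2c_0M^{-d/2}.
\]
The family $\{g_z:z\in[0,4M]^d\}$ is compact in $L^2$. By Lemma \ref{avg} and periodicity, there is $T\in\mathcal T$ with $\|Tg_z-Eg_z\|_2\le c_0M^{-d/2}$ for all $z\in\R^d$. Since $|O_y|\le1$, we get $\int_{O_y}Tg_z\ge c_0M^{-d/2}$.

Finally, $Tg_z$ is the density of a diffusion started at $z$ and run first with a constant coefficient and then, in turn, with the coefficients of the factors of $T$. Multiplying all coefficients by a constant makes the total duration $1/2$. This defines $\bar a$.\qed

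\section{Proof of Theorem \ref{main}}

\subsection{Proof of (i) and (ii)}

Let $t_k=2^{-k}$ and work given $\Pi$. For a cutset $\cU$, the closed balls $B(x_u,\Delta_u)$, $u\in\cU$, cover $S$. By Lemma \ref{disp}(b) and Proposition \ref{cutset}, for every $m$,
\begin{equation}\label{small}
\inf_{\cU}\ \E\Big(\sum_{u\in\cU}\Delta_u^D\ \Big|\ \Pi\Big)=0,
\end{equation}
where $\cU$ runs over the cutsets below level $m$. This proves (i).

Let $d\ge2D$, and fix distinct $v,w\in V_m$. We claim that, for all $x\in\R^d$ and $r>0$,
\begin{equation}\label{hit}
\P\big(S_w\cap B(x,r)\neq\emptyset\mid\Pi,x_w\big)\le Cr^D,
\end{equation}
where $C$ may depend on $\Pi$ and $m$. We may assume that $t_k\le r^2<2t_k$ for some $k>m$. Let $u\in V_k$ be a descendant of $w$. By \eqref{aronson}, the conditional density of $x_u$ is bounded by a constant depending on $m$. If $S_u$ meets $B(x,r)$, then $\Delta_u\ge|x_u-x|-r$. By Lemma \ref{disp}(b) with $p=d+1$, this has probability at most
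\[
C\int_{\R^d}1\wedge\frac{(rR_u)^{d+1}}{(|y|-r)_+^{d+1}}\,dy\le C(rR_u)^d .
\]
Summing over $u$ and using Lemma \ref{disp}(c), we obtain the bound $Cr^dN_k\le Cr^{d-D}\le Cr^D$. This is \eqref{hit}.

Given $\Pi$, $x_v$ and $x_w$, the mutations below $v$ and below $w$ are independent. Apply \eqref{hit} to the balls $B(x_u,\Delta_u)$ with $u\in\cU$ and $u\subset v$, which cover $S_v$. Then \eqref{small} shows that $S_v\cap S_w=\emptyset$ a.s. So for every $m$ the sets $S_v$, $v\in V_m$, form a finite partition of $S$ into closed sets. Their diameters tend to zero by Lemma \ref{disp}(a), and (ii) follows.\qed

\subsection{Proof of (iii)}

\textbf{Step 1: The coefficient.} Since $d<2D$, we can fix an integer $j\ge2$ with $D(1-1/j)>d/2$. Let $M$ be a large perfect square and $\theta:=M^{2/j}\ge2$. Take $b$ from Proposition \ref{subtree} and put
\[
K:=b^{j-1},\qquad q:=\omega M^{d/2},\qquad\tau_n:=M^{-2n}=\theta^{-jn}.
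\]
As $K$ is at least a constant times $M^{D(1-1/j)}$, we can fix $M>9$ so large that Proposition \ref{transport} applies and
\begin{equation}\label{choice}
q\exp\big(-\tfrac12c_0KM^{-d/2}\big)\le\tfrac14 .
\end{equation}
Next choose $\delta>0$ so small that a centred Gaussian vector with covariance $\delta M^2I$ has norm larger than $\operatorname{dist}(J_0,J_1^c)$ with probability at most $1/(4K)$. With $\bar a$ from Proposition \ref{transport}, define
\[
a(t,x):=\begin{cases}\bar a\big(1-\frac{1-t}{\tau_n},\,M^nx\big)&\text{if }\tau_n/2<1-t\le\tau_n\text{ for some }n\ge0,\\ \delta&\text{otherwise.}\end{cases}
\]
Consider the rescaled type $M^nx$ along a line of descent. From depth $\tau_{n-1}/2$ to depth $\tau_n$ it makes a Gaussian step with covariance at most $\delta M^2I$. From depth $\tau_n$ to depth $\tau_n/2$ it moves, by parabolic scaling, as the diffusion of Proposition \ref{transport}(d).

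\smallskip
\textbf{Step 2: The nodes.} We work given $\Pi$, and fix a $b$-ary subtree for the depths $\theta^{-k}$. Take a vertex of this subtree at some depth $\tau_{n-1}$ and keep only one of its children. That child has depth $\tau_{n-1}/\theta\le\tau_{n-1}/2$. Its ancestor at depth $\tau_{n-1}/2$ is called a \emph{node of generation $n$}. The retained child has $K$ descendants in the subtree at depth $\tau_n$, and we repeat the procedure from each of them.

This produces a $K$-ary tree of nodes, in which the nodes of generation $n+1$ have distinct ancestors at depth $\tau_n$. For a node $v$ of generation $n$ put
\[
z_v:=M^nx_v,\qquad W_v:=W(\lfloor z_v\rfloor),\qquad\kappa(v):=\lfloor z_v/M\rfloor .
\]

\smallskip
\textbf{Step 3: Good nodes.} We use a recursion of the kind introduced for fractal percolation by Chayes, Chayes and Durrett \cite{CCD}. A node $v$ is \emph{$0$-good} if $z_v\in\Z^d+J_0$. It is \emph{$(k+1)$-good} if it is $0$-good and, for every $y\in W_v$, it has a $k$-good child $u$ with $\kappa(u)=y$. We claim that, for all $k$,
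\begin{equation}\label{good}
\P(v\text{ is $k$-good}\mid\Pi,z_v)\ge\tfrac12\qquad\text{on }\{z_v\in\Z^d+J_0\}.
\end{equation}
This is clear for $k=0$. Assume it for $k$, and let $v$ be a $0$-good node of generation $n$. By the choice of $\delta$, with probability at least $3/4$ all $K$ lines leading to its children have rescaled type in $\lfloor z_v\rfloor+J_1$ at depth $\tau_n$. Given their types at that depth, these lines and their descendants evolve independently. Fix $y\in W_v$. By Proposition \ref{transport}(d) and the induction hypothesis, each child $u$ is then $k$-good with $\kappa(u)=y$ with probability at least $\frac12c_0M^{-d/2}$. A union bound over $y$ and \eqref{choice} give \eqref{good} for $k+1$.

Call a node \emph{good} if it is $k$-good for all $k$. These events decrease in $k$, so \eqref{good} holds for goodness too. Since $K$ is finite, a good node $v$ has, for each $y\in W_v$, a good child $u$ with $\kappa(u)=y$.

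Given all types at depth $\tau_n$, the nodes of generation $n+1$ are good independently of each other. By the lower bound in \eqref{aronson} for $\bar a$, and by \eqref{good}, each is good with a probability bounded below uniformly in $n$. Their number tends to infinity. Hence a good node exists a.s.

\smallskip
\textbf{Step 4: The arc.} A \emph{chain} is a sequence $v_1,\dots,v_r$ of good nodes of one generation, repetitions allowed, with $\|\kappa(v_l)-\kappa(v_{l+1})\|_\infty\le1$ for all $l<r$. A chain can be refined as follows. Pick $y_0\in W_{v_1}$ and $y_r\in W_{v_r}$. For $0<l<r$ pick $y_l\in W_{v_l}\cap W_{v_{l+1}}$, which is possible by Proposition \ref{transport}(c). By (a), there is a path in $W_{v_l}$ from $y_{l-1}$ to $y_l$ with exactly $q$ terms, again with repetitions allowed. Replace $v_l$ by $q$ good children whose values of $\kappa$ follow this path. The result is a chain of the next generation.

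Start from a single good node, of generation $n$ say, and refine repeatedly. In the first refinement use (b) to choose $\|y_0-y_1\|_\infty\ge M$. For $m\ge n$, let $\varphi_m:[0,1]\to\R^d$ be the step function that runs through the types $x_v$ of the chain of generation $m$ on $q^{m-n}$ equal intervals.

A node $v$ of generation $m$ has $x_v\in M^{1-m}(\kappa(v)+[0,1[^d)$. Hence, in the supremum norm, the jumps of $\varphi_m$ are at most $2M^{1-m}$. By (b) we also have $\|\varphi_{m+1}-\varphi_m\|_\infty\le2M^{1-m}$. So $\varphi_m$ converges uniformly to a continuous path $\varphi$. It is not constant, since
\[
\|\varphi(1)-\varphi(0)\|_\infty\ge(M-1)M^{-n}-4\sum_{m>n}M^{1-m}\ge(M-9)M^{-n}>0 .
\]
Finally $\operatorname{dist}(x_v,S)\le\Delta_v$, so Lemma \ref{disp}(a) shows that $\varphi$ takes its values in $S$. The image of a non-constant continuous path contains an arc.\qed

\section{Proof of Theorem \ref{dust}}

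Let $M$ be large, to be fixed below. In this section the constants $c,C$ are absolute. Put
\[
\eps_n:=M^{-n},\qquad t_n:=\eps_n^2,\qquad\ell:=M^{1/6},\qquad\delta:=M^{-23}.
\]
We call the range of depths $[t_n,(1+\delta)t_n]$ the \emph{$n$-th window}, $n\ge1$. Let $a(t):=M^2/(2\delta)$ if $1-t$ lies in a window, and $a(t):=1/2$ otherwise. A line of descent then makes a Gaussian step with covariance $\eps_{n-1}^2I$ during the $n$-th window. For $u\in V_n$, the whole increment $x_u-x_{u^-}$ has covariance at most $2\eps_{n-1}^2I$.

The idea is that a connected set forces ten ancestors to be close to each other at almost every level, whereas the windows scatter them.

We work given the process $(N(t))$. By \cite{Ki}, when $i$ blocks are present, the next merger then involves each pair with probability $1/\binom i2$. Let $n_0$ be any level such that, for all $n\ge n_0$,
\begin{equation}\label{reg}
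N_{n+1}\le2M^2N_n,\qquad\frac1{N((1+\delta)t_{n+1})}-\frac1{N_{n+1}}\le\frac\delta{N_n}.
\end{equation}
By \eqref{lln}, all large levels qualify.

A \emph{forest} is a finite set of vertices of levels at least $n_0$, with exactly ten vertices at level $n_0$, that contains the parent of each of its other vertices. Its \emph{size} is the number of these other vertices. A \emph{ladder of height $m$} is a forest consisting of a set $U_n$ of ten vertices at each level $n=n_0,\dots,n_0+m$. Level $n>n_0$ of a ladder is \emph{degenerate} if two vertices of $U_n$ have the same ancestor at depth $(1+\delta)t_n$.

\begin{lemma}\label{count}
The expected number of forests of size $s$ is at most $(4N_{n_0})^{10}(8M^2)^s$. For a set $I$ of levels, the expected number of ladders of height $m$ that are degenerate at all levels in $I$ is at most $(4N_{n_0})^{10}(8M^2)^{10m}(10\delta)^{\#I}$.
\end{lemma}

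\begin{proof}
Fix $k$ vertices of $V_{n+1}$ and a partition of them into $r$ classes, of sizes $j_1,\dots,j_r$. There are $2^{-(k-r)}(k-r)!\prod j_i!$ sequences of $k-r$ binary mergers that produce this partition. Since $\sum_{i>N}1/\binom i2=2/N$, summing over the numbers of blocks present at the mergers bounds the probability of each sequence by $(2/N_n)^{k-r}/(k-r)!$. So, given $\cG_{n+1}$, the probability that this is the partition into sibling classes is at most
\begin{equation}\label{king}
N_n^{-(k-r)}\prod_ij_i!\,.
\end{equation}
If the first merger has to occur in window $n+1$, then by \eqref{reg} the bound gains a factor $(k-r)\delta$.

Now fix an abstract plane forest with ten roots and with $s_n$ vertices at level $n$, of which $r_n$ have children. We count its embeddings, starting from the last level. Once level $n+1$ is embedded, \eqref{king} bounds the probability that the sibling classes are the right ones. There are then at most $N_n^{s_n-r_n}$ choices for the childless vertices of level $n$. So the expected number of embeddings is at most
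\[
J\prod_nN_n^{s_n-s_{n+1}}=J\,N_{n_0}^{10}\prod_{n>n_0}\Big(\frac{N_n}{N_{n-1}}\Big)^{s_n}\le J\,N_{n_0}^{10}(2M^2)^s,
\]
where $J$ is the product of the factorials of the offspring numbers. Each forest has at least $J$ plane orderings, and there are at most $4^{s+10}$ plane forests of size $s$. This proves the first claim. For a ladder, each degenerate level contributes a further factor of at most $10\delta$.
\end{proof}

Call level $n>n_0$ of a ladder \emph{tight} if $\{x_v:v\in U_n\}$ has diameter at most $20\ell\eps_n$. Call it \emph{wide} if $\Delta_v>\ell\eps_n$ for some $v\in U_n$.

\begin{lemma}\label{ladder}
If $M$ exceeds an absolute constant, then with probability tending to one as $m\to\infty$, every ladder of height $m$ has a level that is neither tight nor wide.
\end{lemma}

\begin{proof}
\textbf{Step 1:} We exclude ladders with $9m/10$ or more tight levels. Fix $\Pi$ and a ladder. If level $n$ is not degenerate, its ten vertices receive independent Gaussian steps in the $n$-th window. Given all earlier mutations, the level is therefore tight with probability at most
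\[
\eta:=(C\ell/M)^{27}=C^{27}M^{-45/2}.
\]
So the ladder is tight at all levels of a set $I$ with probability at most $\prod_{n\in I}(\eta+\mathbf 1_{\{n\text{ degenerate}\}})$. Expand the product, apply Lemma \ref{count} and sum over $I$. The expected number of ladders with at least $9m/10$ tight levels is at most
\[
(4N_{n_0})^{10}\,2^m(8M^2)^{10m}(\eta+10\delta)^{9m/10}\le(4N_{n_0})^{10}\big(CM^{-1/4}\big)^m .
\]
For large $M$ this tends to zero as $m\to\infty$.

\smallskip
\textbf{Step 2:} We exclude ladders with $m/10$ or more wide levels. If level $n$ is wide, then by \eqref{chain} there are $j\ge1$ and a descendant $u\in V_{n+j}$ of a vertex of $U_n$ such that
\begin{equation}\label{wit}
|x_u-x_{u^-}|>2^{-j}\ell\eps_n=\tfrac\ell2\,(M/2)^{j-1}\eps_{n+j-1}.
\end{equation}
Call $u$ a witness of order $j$. Given $\Pi$, and for given $u$ and $j$, the event \eqref{wit} has probability at most $e^{-c\ell^2j}$ if $M$ is large.

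Choose one witness for each wide level. Among the witnesses that lie at the same level, keep only one, of maximal order. If this order is $j$, the witnesses at that level came from at most $j$ wide levels. Hence the sum $h$ of the retained orders is at least $m/10$. Adding to the ladder the lines leading to the retained witnesses gives a forest of size at most $10m+h\le101h$.

In such a forest there are at most $2^{101h}$ ways to choose the witnesses and $2^h$ ways to choose their orders. Their increments are independent given $\Pi$, because they lie at different levels. By Lemma \ref{count}, the probability that some ladder has at least $m/10$ wide levels is at most
\[
2(4N_{n_0})^{10}\sum_{h\ge m/10}\big(2^{102}(8M^2)^{101}e^{-cM^{1/3}}\big)^h .
\]
For large $M$ this also tends to zero as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dust}]
Fix $M$ as in Lemma \ref{ladder}. Suppose that $S$ has a connected subset $\Gamma$ with more than one point. Let $T_n$ be the set of $v\in V_n$ with $S_v\cap\Gamma\neq\emptyset$, and call $v,w\in T_n$ adjacent if $S_v\cap S_w\ne\emptyset$. The closed sets $S_v$, $v\in T_n$, cover $\Gamma$, so the graph $T_n$ is connected. By Lemma \ref{disp}(a), there is $n_0$ satisfying \eqref{reg} such that $\#T_n\ge10$ for all $n\ge n_0$.

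Let $m\ge1$, and choose a connected set $U_{n_0+m}\subset T_{n_0+m}$ of ten vertices. Given a connected set $U_{n+1}\subset T_{n+1}$ of ten vertices, its parents form a connected subset of $T_n$. Enlarge this subset to a connected set $U_n\subset T_n$ of ten vertices. We obtain a ladder of height $m$ all of whose levels are connected.

If level $n$ is not wide, then adjacent vertices of $U_n$ have types within $2\ell\eps_n$ of each other, so the level is tight. Thus for every $m$ there is a ladder of height $m$ in which every level is tight or wide. By Lemma \ref{ladder} this has probability zero for each of the countably many values of $n_0$.
\end{proof}

\section{Proof of Corollary \ref{cor}}

We apply Perkins' disintegration theorem \cite{P92} to the space-time motion, which is a Feller process. It states that, given the total mass process, the normalized process $\mathbf X_t/\mathbf X_t(\R^d)$ is, up to extinction, a classical Fleming-Viot process with the same motion and with resampling rate proportional to $1/\mathbf X_t(\R^d)$. On $\{\mathbf X_1\neq0\}$ this rate is a positive continuous function $\gamma$ on $[0,1]$. The coefficients in Theorems \ref{main}(iii) and \ref{dust} were chosen independently of $\gamma$ and $\bY_0$. Hence Theorems \ref{main} and \ref{dust}, with $\alpha=2$, apply under the conditional law.\qed

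\end{document}
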